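\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DLAL}{\textit{DLAL}}
\newcommand{\pa}{\mathord{\S}}
\newcommand{\fm}{\multimap}
\newcommand{\fli}{\Rightarrow}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Const}{\mathsf{Const}}

\title{Type inference in Dual Light Affine Logic\\ by a single linear program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atassi, Baillot and Terui proved that one can decide in polynomial time
whether a Church-style term of system F is typable in Dual light affine logic
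(\DLAL), a type system that certifies polynomial time bounds. We give a simpler
proof. Typability is characterised by conditions on levels and types attached
to the subterms, with no intermediate syntax of boxes or doors. All these
conditions, including the choice between linear and non-linear arrows, are then
expressed by one system of linear inequalities. The only result used without
proof is that linear programming is in polynomial time.
\end{abstract}

\section{Introduction}

Implicit computational complexity looks for disciplines on the text of a
program which bound the cost of running it. Light linear logic
\cite{Girard98} is such a discipline for polynomial time. Baillot and Terui
\cite{BT04} derived from it the type system \DLAL, whose bounds apply to
ordinary $\beta$-reduction.

\medskip\noindent\textbf{Inference.}
A \DLAL\ derivation contains modal rules, or \emph{boxes}, that leave no trace
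in the term. To type a term one has to find these boxes, and to decide which
arrows are linear. Atassi, Baillot and Terui \cite{ABT06,ABT07} showed that for
terms of system F this takes polynomial time. They insert opening and closing
\emph{doors} in the term, characterise the correct insertions by bracketing
conditions along paths, and recover the boxes by matching doors. The conditions
yield boolean, linear and mixed constraints. A resolution procedure finds the
least boolean solution, a monotonicity argument shows that it suffices to
consider this one, and linear programming does the rest.

\medskip\noindent\textbf{Contribution.}
We reprove their theorem, for the same second-order system, and simplify both
halves of the argument.
\begin{enumerate}
\item \emph{No doors.} We record how many boxes surround each node of the term,
and what its type is when seen from outside all boxes. The bracketing
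conditions for free variables, for $\lambda$ and for $\Lambda$ then become one
inequality: the level of a node is at least that of each of its free variables.
A derivation is rebuilt by cutting off one subterm of level $0$ or, if there is
none, by subtracting $1$ from all levels. Pseudo-terms, their regular forms,
door-extreme subterms and the matching of brackets are not needed.
\item \emph{No boolean phase.} We represent the kind of an arrow by a number
$\bp\geq0$, where $0$ means non-linear and every positive value means linear.
The requirement ``if the arrow is non-linear then $\bc\geq k$'' becomes the
linear inequality $\bc+\bp\geq k$. This removes the mixed constraints, the
resolution procedure and the minimality argument.
\end{enumerate}
We also represent types with sharing, so that the time bound holds even when
the size of the input counts only the types actually written in it.

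\medskip\noindent\textbf{Related work.}
The closest work is \cite{ABT07}, and we know of no later proof of its theorem.
We keep its general plan, which is to make typing local and then introduce
parameters. Our conditions are counterparts of the ones given there: a level
is the running sum of the doors above a node, and our cutting step does the job
of the Boxing Lemma. Free decorations and the scaling of rational solutions are
taken from \cite{ABT07} and its predecessor \cite{BT05} on Elementary affine
logic, for which linear constraints had already been used by Coppola and
Martini \cite{CM01}.

Indexing by levels is a familiar idea. It appears in the 2-sequent calculi of
Guerrini, Martini and Masini \cite{GMM98}, in Davies's calculus for staged
computation \cite{Davies96}, and in the depth system of Madet and Amadio
\cite{MA11}. Baillot and Mazza \cite{BM10} identify the placement of
$\pa$-boxes as a major burden of \DLAL\ inference, and use levels to define a
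larger logic without such boxes. Here the logic is left unchanged. Our encoding
of arrows is a variant of the ``big $M$'' method of integer programming, in
which the large constant is itself an unknown. Comparing shared expressions
without unfolding them is standard; see for instance \cite{CAS19}.

\section{System F and \DLAL}

The types of system F are $T::=\alpha\mid T\to T\mid\forall\alpha.T$. Its terms
are the well-typed expressions of the grammar
\[
M,N::=x^T\mid\lambda x^T.M\mid(M)N\mid\Lambda\alpha.M\mid(M)T .
\]
They obey the \emph{eigenvariable condition}: in $\Lambda\alpha.M$, no free
term variable of $M$ has $\alpha$ free in its type. The free type variables of
a term are those with an unbound occurrence in a type written in it,
superscripts included. They include the free variables of its type. We take
bound variables to be distinct from each other and from the free ones.

The size $|M|$ is the number of symbols of $M$, including the types of its
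variables (once each is enough) and its type arguments. The types of the other
subterms are not counted. They can be exponentially larger, as shown by
$M_0=\Lambda\alpha.\lambda x^\alpha.x$ and
$M_{k+1}=\Lambda\alpha.(M_k)(\alpha\to\alpha)$.

The types of \DLAL\ are
\[
A,B::=\alpha\mid A\fm B\mid A\fli B\mid\pa A\mid\forall\alpha.A .
\]
Deleting every $\pa$ and turning both arrows into $\to$ gives the
\emph{erasure} $A^-$, and $A$ is called a \emph{decoration} of $A^-$. In a
judgement $\Gamma;\Delta\vdash M:A$, the context $\Gamma$ declares the
non-linear variables and $\Delta$ the linear ones, each with a decoration of
its system F type. Figure~\ref{fig:rules} gives the rules, which are those of
\cite{ABT07}. Contexts written side by side declare disjoint sets of variables,
and substitution captures neither term variables nor type variables.

\begin{figure}[ht]
\[
\begin{array}{cc}
\multicolumn{2}{c}{\dfrac{}{;x:A\vdash x:A}\ (\text{Id})}\\[3ex]
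\dfrac{\Gamma;x:A,\Delta\vdash M:B}
      {\Gamma;\Delta\vdash\lambda x^{A^-}.M:A\fm B}\ (\fm\text{i})
&
\dfrac{\Gamma_1;\Delta_1\vdash M:A\fm B\quad\Gamma_2;\Delta_2\vdash N:A}
      {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash(M)N:B}\ (\fm\text{e})\\[3ex]
\dfrac{x:A,\Gamma;\Delta\vdash M:B}
      {\Gamma;\Delta\vdash\lambda x^{A^-}.M:A\fli B}\ (\fli\text{i})
&
\dfrac{\Gamma;\Delta\vdash M:A\fli B\qquad;z:C\vdash N:A}
      {\Gamma,z:C;\Delta\vdash(M)N:B}\ (\fli\text{e})\\[3ex]
\dfrac{\Gamma_1;\Delta_1\vdash M:A}
      {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash M:A}\ (\text{Weak})
&
\dfrac{x_1:A,x_2:A,\Gamma;\Delta\vdash M:B}
      {x:A,\Gamma;\Delta\vdash M[x/x_1,x/x_2]:B}\ (\text{Cntr})\\[3ex]
\dfrac{;\Gamma,\Delta\vdash M:A}
      {\Gamma;\pa\Delta\vdash M:\pa A}\ (\pa\,\text{i})
&
\dfrac{\Gamma_1;\Delta_1\vdash N:\pa A\quad\Gamma_2;x:\pa A,\Delta_2\vdash M:B}
      {\Gamma_1,\Gamma_2;\Delta_1,\Delta_2\vdash M[N/x]:B}\ (\pa\,\text{e})\\[3ex]
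\dfrac{\Gamma;\Delta\vdash M:A}
      {\Gamma;\Delta\vdash\Lambda\alpha.M:\forall\alpha.A}\ (\forall\,\text{i})
&
\dfrac{\Gamma;\Delta\vdash M:\forall\alpha.A}
      {\Gamma;\Delta\vdash(M)B^-:A[B/\alpha]}\ (\forall\,\text{e})
\end{array}
\]
\caption{The rules of \DLAL. In ($\fli$e) the declaration $z:C$ is optional. In
($\forall$i), $\alpha$ is not free in $\Gamma,\Delta$.}\label{fig:rules}
\end{figure}

\begin{prob}[\DLAL\ typing]\label{prob:typing}
Given a system F term $M$, decide whether some judgement
$\Gamma;\Delta\vdash M:A$ is derivable.
\end{prob}

We allow $M$ to be open. We shall see that the contexts need only declare the
free variables of $M$, so for closed terms this is the problem of \cite{ABT07}.

\section{Localization of \DLAL\ typing by levels}

\subsection{Labellings}

Call a type \emph{modal} if it has the form $\pa A$. We write the two arrows as
one, with a \emph{mode} $\circ$ (linear) or $!$ (non-linear):
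\[
A\to_\circ B\ :=\ A\fm B,\qquad\qquad(\pa A)\to_!B\ :=\ A\fli B .
\]
Thus the \DLAL\ types are exactly the expressions built with $\to_\circ$,
$\to_!$, $\pa$ and $\forall$ in which every $\to_!$ has a modal domain. This
notation commutes with substitution.

Subterms always mean occurrences of subterms. A \emph{node} is a subterm which
is not a variable. A \emph{labelling} of a system F term $M$ gives
\begin{itemize}
\item to each term variable $x$, free or bound, a mode $m(x)$ and a decoration
$\tau(x)$ of its type, shared by all its occurrences;
\item to each node $u$, a \emph{level} $\ell(u)\in\NN$ and a decoration
$\tau(u)$ of its type.
\end{itemize}
For a term or type variable $\xi$, we let $\ell(\xi)$ be the level of the
$\lambda$ or $\Lambda$ node binding it, and $0$ if $\xi$ is free in $M$.
Informally, a node of type $A$ inside $i$ boxes has $\ell(u)=i$ and
$\tau(u)=\pa^iA$.

\subsection{Conditions on labellings}

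A labelling of $M$ is \emph{correct} if it satisfies the following four
conditions.

\medskip\noindent\textbf{Local typing condition.}
Each node $u$, with $i=\ell(u)$, satisfies the relevant line below, for some
\DLAL\ types $A,B$ and mode $m$:
\[
\begin{array}{llll}
u=\lambda x.v:&\tau(x)=\pa^iA,&\tau(v)=\pa^iB,&\tau(u)=\pa^i(A\to_{m(x)}B);\\[2pt]
u=(v)w:&\tau(v)=\pa^i(A\to_mB),&\tau(w)=\pa^iA,&\tau(u)=\pa^iB;\\[2pt]
u=\Lambda\alpha.v:&\tau(v)=\pa^iA,&&\tau(u)=\pa^i\forall\alpha.A;\\[2pt]
u=(v)T:&\tau(v)=\pa^i\forall\alpha.A,&B^-=T,&\tau(u)=\pa^iA[B/\alpha].
\end{array}
\]
When $m$ is $!$ in the second line, we call $w$ a \emph{bang argument}.

\medskip\noindent\textbf{Scope condition.}
If a term or type variable $\xi$ is free in a node $u$, then
$\ell(\xi)\leq\ell(u)$.

\medskip\noindent\textbf{Variable condition.}
A term variable with several occurrences has mode $!$. A free variable of $M$
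of mode $!$ has a modal type.

\medskip\noindent\textbf{Bang condition.}
If $u=(v)w$ and $w$ is a bang argument, then:
\begin{enumerate}
\item[(i)] every node of $w$ (including $w$, if it is a node) has level greater
than $\ell(u)$;
\item[(ii)] $w$ has at most one free occurrence of a term variable;
\item[(iii)] a term variable $x$ free in $w$ has mode $!$, and
$\ell(x)\geq\ell(u)$.
\end{enumerate}

The \emph{judgement} of a correct labelling is $\Gamma;\Delta\vdash M:\tau(M)$,
where the contexts declare just the free term variables of $M$, as follows. If
$x$ has mode $!$ and $\tau(x)=\pa A$, then $x:A$ is in $\Gamma$. If $x$ has mode
$\circ$, then $x:\tau(x)$ is in $\Delta$.

For example, in $\Lambda\alpha.\lambda f.\lambda x.(f)((f)x)$ give level $0$ to
the first two binders and level $1$ to the other nodes. Give $f$ mode $!$ and
type $\pa(\alpha\fm\alpha)$, and give $x$ mode $\circ$ and type $\pa\alpha$.
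This determines a correct labelling, with the usual type
$\forall\alpha.(\alpha\fm\alpha)\fli\pa(\alpha\fm\alpha)$ of Church integers.

\subsection{Correctness of the conditions}

Consider a labelling in which each free term variable has mode $\circ$ and
occurs once. A \emph{shift} of it is obtained by adding $1$ to the level of
every node, prefixing $\pa$ to every $\tau(u)$ and $\tau(x)$, and giving
arbitrary modes to the free term variables. On judgements, this is exactly the
rule ($\pa$i).

\begin{lem}[Shift]\label{lem:shift}
A shift is correct if and only if the original labelling is.
\end{lem}

\begin{proof}
Local typing at level $i$ before the shift is equivalent to Local typing at
level $i+1$ after it, with the same $A,B,m$. So the bang arguments are the
same. The levels of nodes and bound variables all increase by $1$, and bound
variables keep their modes. It remains to examine the clauses about a variable
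free in the whole term. For it, the Scope and Variable conditions hold on both
sides. If it occurs in a bang argument, then Bang (iii) fails on both sides:
before the shift because its mode is $\circ$, and after the shift because its
level is $0$ while that of the application is positive.
\end{proof}

\begin{lem}\label{lem:complete}
Every derivable judgement, once the declarations of variables not free in the
term are deleted, is the judgement of a correct labelling.
\end{lem}

\begin{proof}
By induction on the derivation.
\begin{itemize}
\item (Id) and (Weak) are immediate. (Cntr) merges two free variables of mode
$!$ and of the same type, which preserves all conditions.

\item For ($\pa$i), all free variables of the premise have mode $\circ$, hence
occur once. Shift the labelling, giving mode $!$ to those declared in $\Gamma$.

\item For the rules of $\fm$, $\fli$ and $\forall$, put the labellings of the
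premises under a new root of level $0$. In the case of ($\fli$e), first shift
the labelling of $N$, giving $z$ mode $!$. Then $\tau(N)=\pa A$, and the Bang
condition holds at the root. In every case the rule gives Local typing at the
root. No variable changes level, and those free in the root have level $0$, so
Scope holds. The Variable condition holds because the premises declare disjoint
sets of variables.

\item For ($\pa$e), the variable $x$ has mode $\circ$, so it occurs at most once
in $M$, and in no bang argument. If it does not occur, keep the labelling of
$M$. Otherwise replace it by the labelled term $N$. Local typing holds since
$\tau(N)=\tau(x)$, and the Variable condition by disjointness of the contexts.
The bang arguments are those of $M$ and of $N$, unchanged. Since nothing is
captured, no variable changes level, and the free variables that nodes of $M$
acquire have level $0$. So Bang and Scope hold.\qedhere
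\end{itemize}
\end{proof}

\begin{lem}\label{lem:sound}
The judgement of a correct labelling of $M$ is derivable.
\end{lem}

\begin{proof}
We use induction on the \emph{weight} $\sum_u(1+\ell(u))$, where $u$ ranges over
the nodes. We may assume that each free term variable occurs once. Indeed a
repeated one has mode $!$, renaming its occurrences apart preserves correctness
and weight, and (Cntr) undoes the renaming. We shall use two observations.
\begin{enumerate}
\item[(a)] \emph{If all free variables of a subterm have level $0$, the
labelling restricts to a correct labelling of that subterm.} No level changes.
A variable of mode $!$ that becomes free has a modal type by Local typing at
its binder, since the domain of $\to_!$ is modal.
\item[(b)] \emph{If a correctly labelled term has a modal type, no node of level
$0$ and no repeated free term variable, then its labelling is a shift of a
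correct one.} By Local typing, all the $\tau(u)$ and $\tau(x)$ are modal. Remove
one $\pa$ from each, subtract $1$ from the levels of the nodes, give mode
$\circ$ to the free variables, and apply Lemma~\ref{lem:shift}.
\end{enumerate}
If $M$ is a variable, use (Id), followed by ($\pa$i) if the mode is $!$.
Otherwise there are three cases.
\begin{itemize}
\item \emph{No node has level $0$.} Then $\tau(M)$ is modal, and (b) gives a
correct labelling of smaller weight. Apply the induction hypothesis and
($\pa$i).

\item \emph{The root has level $0$.} By (a), its immediate subterms are
correctly labelled, and they have smaller weight. Suppose first that $M=(v)w$
with $w$ a bang argument, so that $\tau(v)=A\fli B$ and $\tau(w)=\pa A$. By Bang
(ii) and (iii), the judgement of $w$ is $z:C;{}\vdash w:\pa A$, where $z:C$ may
be absent. By Bang (i) we can apply (b) to $w$, and the induction hypothesis
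gives $;z:C\vdash w:A$. It also gives the judgement of $v$, and ($\fli$e)
concludes.

For any other root, apply the induction hypothesis to the immediate subterms.
Local typing with $i=0$ is then an instance of ($\fm$i), ($\fli$i), ($\fm$e),
($\forall$i) or ($\forall$e). A vacuous $\lambda$ needs (Weak) first, and the
side condition of ($\forall$i) is the eigenvariable condition.

\item \emph{The root has positive level, and some node has level $0$.} Choose
such a node $N$ nearest to the root, so that all nodes above it have positive
level. By Local typing at its parent, $\tau(N)$ is modal. By Bang (i), $N$ lies
in no bang argument. By Scope, its free term and type variables have level $0$,
so none of them is bound above $N$.

Hence $M=M'[N/y]$ without capture, where $y$ is fresh and occurs once, and $M'$
satisfies the eigenvariable condition. Give $y$ mode $\circ$ and type $\tau(N)$.
The resulting labelling of $M'$ is correct: its types and bang arguments are as
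in $M$, and the only free variable that a node can acquire is $y$, of level $0$.
The labelling of $N$ is correct by (a). Both have smaller weight than that of
$M$, and they share no free term variable. Apply the induction hypothesis to
both, and then ($\pa$e).\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} together give:

\begin{thm}\label{thm:local}
A system F term is typable in \DLAL\ if and only if it has a correct labelling.
\end{thm}

\section{Parameterization and linear constraints}

\subsection{Parameterized types}

We use \emph{level parameters} $\bn$ and \emph{mode parameters} $\bp$. The
\emph{p-types} are given by
\[
P,Q,R::=\pa^{\bc}\alpha\mid\pa^{\bc}(Q\to_{\bp}R)\mid\pa^{\bc}\forall\alpha.Q,
\]
where each \emph{exponent} $\bc$ is an integer linear combination of level
parameters, without constant term. We write $\hd(P)$ for the outermost exponent
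of $P$. Consecutive exponents are added, which defines $\pa^{\bc}P$ and
$Q[P/\alpha]$. If $P$ and $Q$ have the same erasure, $P\doteq Q$ denotes the set
of equations between their exponents, and between their mode parameters, at
corresponding positions.

An \emph{instantiation} gives every parameter a value in $\NN$. We read a mode
parameter as
\[
!\quad\text{if its value is }0,\qquad\qquad\circ\quad\text{if its value is positive.}
\]
Then $P$ evaluates to a \DLAL\ type exactly when the following constraints hold:
\[
\Adm(P):\qquad\bc\geq0\ \text{ for each exponent }\bc\text{ of }P,\qquad
\hd(Q)+\bp\geq1\ \text{ for each }Q\to_{\bp}R\text{ in }P.
\]
A \emph{free decoration} of a system F type $T$ is a p-type with erasure $T$
which has a fresh parameter for each exponent and each arrow. It can be
instantiated to any decoration of $T$.

\subsection{The constraints}

Fix a term $M$. For each term variable $x$, take a mode parameter $\bp_x$ and a
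free decoration $P_x$ of its type. For each occurrence of a type argument $T$,
take a free decoration $P_T$. For each node $u$, take a level parameter $\bn_u$.
For a variable $\xi$, let $\bn_\xi$ stand for the parameter of its binder, or
for $0$ if it is free in $M$.

Starting from the $P_x$, we define a p-type $P_u$ for each node $u$. Its erasure
is the system F type of $u$, so $P_v$ always has the shape displayed:
\[
\begin{array}{l|l|l}
u&P_u&\text{equations}\\\hline
\rule{0pt}{3ex}\lambda x.v
&\pa^{\bn_u}(\pa^{-\bn_u}P_x\to_{\bp_x}\pa^{-\bn_u}P_v)&\\[2pt]
(v)w,\ \text{ with }P_v=\pa^{\bc}(Q\to_{\bp}R)
&\pa^{\bn_u}R&\bc=\bn_u,\ \ P_w\doteq\pa^{\bn_u}Q\\[2pt]
\Lambda\alpha.v
&\pa^{\bn_u}\forall\alpha.\pa^{-\bn_u}P_v&\\[2pt]
(v)T,\ \text{ with }P_v=\pa^{\bc}\forall\alpha.Q
&\pa^{\bn_u}Q[P_T/\alpha]&\bc=\bn_u
\end{array}
\]
The system $\Const(M)$ says that all parameters are nonnegative, and contains
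one group of constraints for each condition.
\begin{description}
\item[Local typing.] The equations of the table, and $\Adm(P)$ for $P$ among the
$P_x$, $P_T$ and $P_u$.
\item[Scope.] $\bn_\xi\leq\bn_u$, for each variable $\xi$ free in a node $u$.
\item[Variable.] $\bp_x=0$ if $x$ has several occurrences, and
$\hd(P_x)+\bp_x\geq1$ if $x$ is free in $M$.
\item[Bang.] For \emph{every} application $u=(v)w$, with $\bp$ as in the table:
\begin{enumerate}
\item[(i)] $\bn_{u'}+\bp\geq\bn_u+1$, for each node $u'$ of $w$;
\item[(ii)] $\bp\geq1$, if $w$ has two or more free occurrences of term
variables;
\item[(iii)] $\bp_x\leq\bp$ and $\bn_x+\bp\geq\bn_u$, for each term variable $x$
free in $w$.
\end{enumerate}
\end{description}

\begin{thm}\label{thm:param}
Each solution of $\Const(M)$ in $\NN$ gives a correct labelling of $M$, by
evaluating $\bn_u$, $\bp_x$, $P_x$ and $P_u$. Every correct labelling arises in
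this way.
\end{thm}

\begin{proof}
Take a solution. By the constraints $\Adm$, the p-types $P_x$, $P_T$, $P_u$ and
their subexpressions evaluate to \DLAL\ types. Each line of the table then
evaluates to the corresponding line of Local typing. The Scope and Variable
constraints give the conditions of the same names. For a bang argument we have
$\bp=0$, and the Bang constraints become the Bang condition.

Conversely, take a correct labelling, and an integer $K\geq1$ greater than all
its levels. Represent the mode $!$ by $0$ and the mode $\circ$ \emph{always by
$K$}. With this convention, instantiate $\bn_u$ to $\ell(u)$, $\bp_x$ to $m(x)$,
$P_x$ to $\tau(x)$, and $P_T$ to a type $B$ witnessing Local typing at $(v)T$.
By induction on $u$, Local typing shows that $P_u$ evaluates to $\tau(u)$ and
that the equations of the table hold; here we use that equal modes have equal
values. The constraints $\Adm$, Scope and Variable follow. At an application,
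either $\bp=0$, and the Bang constraints hold by the Bang condition, or $\bp=K$,
and they hold because $K\geq\ell(u)+1$ and $\bp_x\leq K$.
\end{proof}

\begin{lem}\label{lem:size}
$\Const(M)$ can be computed in time polynomial in $|M|$.
\end{lem}

\begin{proof}
The only point is to avoid writing the $P_u$ as trees. We store each of them as
a rooted acyclic graph. The vertices are arrows, quantifiers and variable
leaves. The exponents are on the edges, including one edge that enters the
root. Whenever a $P_x$ or $P_T$ is copied into a graph, its bound type variables
get fresh names.

Each line of the table builds $P_u$ from a copy of the single graph $P_v$. It
adds or removes a root, and adds at most one copy of $P_x$ or $P_T$; unreachable
vertices are dropped. In particular, to form $Q[P_T/\alpha]$ we redirect every
edge entering a leaf $\alpha$ to the root of one copy of $P_T$, and add
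$\hd(P_T)$ to its exponent. This is the correct substitution. Indeed the
quantifier vertices of $P_v$ have distinct names, each either fresh or bound by
a $\Lambda$ within $v$, so no quantifier of $Q$ rebinds $\alpha$ or captures a
free variable of $T$. It follows that each graph has $O(|M|)$ vertices and
edges. Each step changes an exponent by at most two parameters, so every
exponent is a signed sum of $O(|M|)$ parameters.

The constraints $\Adm(P_u)$ are read off the graph. To list
$P_w\doteq\pa^{\bn_u}Q$, traverse the two graphs together from their roots,
never visiting a pair of edges twice. This gives $O(|M|^2)$ equations for each
application. The Scope, Variable and Bang constraints number $O(|M|^2)$ in all,
and are listed by inspecting $M$.
\end{proof}

\section{Solving the constraints}

We use Khachiyan's theorem \cite{Kha79} (see also \cite[Chapter~13]{Sch86}):
given a finite system of linear inequalities with integer coefficients written
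in binary, one can decide in polynomial time whether it has a rational
solution, and compute one if so.

\begin{thm}[Atassi, Baillot and Terui]\label{thm:main}
Problem~\ref{prob:typing} is decidable in time polynomial in $|M|$. In
particular, for a system F term $M$ of type $T$, the existence of a decoration
$A$ of $T$ with $\vdash_{\DLAL}M:A$ can be decided within such a bound.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:local} and~\ref{thm:param}, $M$ is typable if and only if
$\Const(M)$ has a solution in $\NN$. Every constraint can be written $L=0$,
$L\geq0$ or $L\geq1$, where $L$ is linear without constant term. A rational
solution multiplied by a positive common denominator is therefore a solution in
$\NN$. So it suffices to compute $\Const(M)$ by Lemma~\ref{lem:size} and to
apply Khachiyan's theorem.

For the second statement, only closed terms are typable in empty contexts. When
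$M$ is closed, the judgement of any correct labelling is $;{}\vdash M:\tau(M)$,
and $\tau(M)$ is a decoration of $T$.
\end{proof}

\begin{rem}
When the answer is positive, the algorithm also returns a typing in polynomial
time. It is the labelling given by the solution, with types stored as graphs
and numbers in binary. The proof of Lemma~\ref{lem:sound} shows how to unfold it
into a derivation. Moreover, since every correct labelling comes from a
solution, one may add requirements that fix a mode ($\bp=0$ or $\bp\geq1$), or
that have the form $\bc=0$, $\bc\geq0$ or $\bc\geq1$. The domain specifications
of \cite[Section~6]{ABT07} are of this kind.
\end{rem}

\section{Conclusion}

A \DLAL\ typing of a system F term is described by levels, modes and types
placed on the term itself, and a derivation is recovered from these by shifting
and cutting. When the non-linear mode is coded by zero, every condition on the
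labels is linear. Second-order \DLAL\ typability thus reduces to the
feasibility of one linear program with $O(|M|)$ unknowns.

\end{document}
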